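\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Lv}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[On $CR$ homeomorphisms and algebraicity]
{On $CR$ homeomorphisms between algebraic Cauchy--Riemann manifolds
and algebraicity without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $CR$ homeomorphism between generic real algebraic manifolds of any
codimension is shown to be algebraic if its source is minimal and
holomorphically non-degenerate. Neither smoothness nor any condition on the
Levi form is assumed. For $C^1$ mappings in arbitrary dimensions, the theorem
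of Sharipov and Sukhov is extended to Levi degenerate targets.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Webster \cite{W1}, local equivalences of Levi non-degenerate
real algebraic hypersurfaces in $\C^n$, $n>1$, are algebraic. Sharipov and
Sukhov \cite{SS} reached the same conclusion for $CR$ mappings of class $C^1$
in any codimension, under two conditions on the Levi forms. For
\emph{holomorphic} mappings such conditions were later replaced by essentially
optimal ones by Baouendi, Ebenfelt and Rothschild \cite{BER1} and by Zaitsev
\cite{Z}. For $CR$ mappings, weaker geometric hypotheses have required more
derivatives: as many as the order of non-degeneracy in \cite{BHR,L1}, a number
growing with the dimension in \cite{LM}, and infinitely many in \cite{MMZ}.
Continuous mappings have been treated for hypersurfaces which are strictly
pseudoconvex \cite{PT}, or real analytic and free of complex curves \cite{DP}.
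In higher codimension the closest result is Tumanov's regularity theorem
\cite{T2}. It concerns bi-H\"older $CR$ homeomorphisms of strictly
pseudoconvex manifolds with generating Levi forms.

Here we prove algebraicity for all $CR$ homeomorphisms, in any codimension,
under the geometric hypotheses used in \cite{BER1} for biholomorphisms
(Theorem 1). We also extend the theorem of \cite{SS} on non-invertible $C^1$
mappings to Levi degenerate targets (Theorem 2). The method is to prolong the
two $CR$ structures by tangent planes until no further prolongation is
possible. The resulting structures split into a complex factor and a strictly
pseudoconvex factor. To the latter we apply a regularity theorem which needs no
modulus of continuity (Theorem 3).

Section 2 contains the definitions and the statements. Theorems 1 and 2 are
proved in sections 3 and 4, with Theorem 3 taken for granted. Its proof, which
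does not depend on section 4, occupies section 5.

\section{The results}

The word analytic will mean real analytic. A generic analytic manifold of
codimension $d$ in a domain $\Omega\subset\C^n$ is a set
\begin{equation}
M=\{z\in\Omega:\ \rho(z,\bar z)=0\},\qquad \rho=(\rho_1,\dots,\rho_d),
\end{equation}
where the $\rho_j$ are real valued and analytic, and the matrix
$\rho_z=(\partial\rho_j/\partial z_k)$ has rank $d$. It is algebraic if the
$\rho_j$ are polynomials. Primes refer to a second manifold
$M'\subset\C^{n'}$ of this kind. We identify the complex tangent space
$T^c_qM$ with $T^{1,0}_qM$ and write
\[
\Lv_q(u,v)=\sum_{k,l}\rho_{z_k\bar z_l}(q)\,u_k\bar v_l\in\C^d,
\qquad u,v\in T^c_qM,
\]
for the Levi form. Its kernel consists of those $v$ for which
$\Lv_q(\cdot,v)=0$. The manifold is \emph{strictly pseudoconvex} at $q$ if
some real linear combination of the components of $\Lv_q$ is positive definite.

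The manifold $M$ is \emph{minimal} at $q$ if the real sections of $T^cM$ and
their iterated brackets span $T_qM$. A non-degenerate Levi cone, which is
assumed in \cite{SS}, means that the first brackets already suffice. If $M$ is
connected and minimal somewhere, it is minimal outside a nowhere dense analytic
subset. The manifold is \emph{holomorphically non-degenerate} if no nonzero
germ of a holomorphic field $\sum a_k(z)\partial/\partial z_k$ is tangent to it.

\begin{definition}
A continuous mapping is $CR$ if its components satisfy the tangential
Cauchy--Riemann equations in the sense of distributions. A \emph{$CR$
homeomorphism} is a homeomorphism $F:M\to M'$ such that $F$ and $F^{-1}$ are
$CR$.
\end{definition}

\begin{definition}
The mapping $F$ is \emph{algebraic} on an open set $U\subset M$ if its graph
over $U$ lies in an $n$-dimensional complex algebraic subvariety of
$\C^{n+n'}$.
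\end{definition}

\begin{theorem}
Let $M\subset\C^n$ and $M'\subset\C^{n'}$ be generic analytic manifolds, where
$M$ is connected, holomorphically non-degenerate and minimal at some point. Let
$F:M\to M'$ be a $CR$ homeomorphism.
\begin{enumerate}
\item[(a)] We have $n=n'$, and $F$ extends to a local biholomorphism at every
point of a dense open subset of $M$.
\item[(b)] If $M$ and $M'$ are algebraic, then $F$ is algebraic near every
point of $M$, and also on every connected open set of minimal points. In
particular, $F$ is algebraic on $M$ if $M$ is minimal everywhere.
\end{enumerate}
\end{theorem}

Holomorphically degenerate algebraic manifolds have non-algebraic local
automorphisms \cite[Theorems 2 and 3]{BER1}. We therefore get a criterion.

\begin{corollary}
Let $M$ be a connected generic algebraic manifold, minimal at some point. All
$CR$ homeomorphisms of open pieces of $M$ onto generic algebraic manifolds are
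locally algebraic if and only if $M$ is holomorphically non-degenerate.
\end{corollary}

Minimality cannot be omitted, since every homeomorphism of $\R$ induces a $CR$
homeomorphism of $S^3\times\R$. The dense set in (a) need not be all of $M$:
near the origin, $(z,w)\mapsto(z,w^3)$ is a $CR$ homeomorphism of
$\{\Im w=|z|^2\Re w\}$ onto an algebraic hypersurface. Nor does the theorem
hold for all continuous $CR$ mappings, as there are nowhere smooth ones from
$S^{2n-1}$ to $S^{2n+1}$ \cite{D}. The proof uses that $F^{-1}$ is $CR$; we do
not decide whether this is automatic when $n=n'$.

For mappings that need not be invertible we keep the smoothness $C^1$. Denote
by $N_{q'}$ the kernel of the Levi form of $M'$ at $q'$.

\begin{theorem}
Let $M\subset\C^n$ and $M'\subset\C^{n'}$ be generic algebraic manifolds, and
let $U\subset M$ be a connected open set of minimal points. Let $F:U\to M'$ be
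a $CR$ mapping of class $C^1$. Suppose that for some $p\in U$, with $p'=F(p)$,
the following conditions hold.
\begin{enumerate}
\item[(i)] The dimension of $N_{q'}$ is constant near $p'$, and
\begin{equation}\label{cond}
\{v\in T^c_{p'}M':\ \Lv'_{p'}(dF_p(u),v)=0\text{ for all }u\in T^c_pM\}=N_{p'}.
\end{equation}
\item[(ii)] There is a neighborhood of $p$ in which no non-empty open set
carries a nowhere vanishing $CR$ mapping $v$ of class $C^1$ with
$v(q)\in N_{F(q)}$ for all $q$.
\end{enumerate}
Then $F$ is algebraic on $U$.
\end{theorem}

Condition (2.5) of \cite{SS} says that the left side of \eqref{cond} is zero.
In that case $N=0$ near $p'$, and both (i) and (ii) hold. Condition (ii) cannot
be dropped, as the mapping $z\mapsto(z,e^{z_1})$ of $S^3$ to $S^3\times\C$
shows.

The analytic ingredient of Theorem 1 is the following special case.

\begin{theorem}
Let $M$ and $M'$ be generic analytic manifolds of positive dimension, minimal
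and strictly pseudoconvex at all points. Then every $CR$ homeomorphism
$F:M\to M'$ is of class $C^2$ on a dense open subset of $M$.
\end{theorem}

\section{Tangent $CR$ fields and prolongations}

We shall use the following known facts; see \cite{BER2} for the background.

\smallskip
(A) \emph{A continuous $CR$ function on a generic manifold is locally a uniform
limit of holomorphic polynomials} \cite{BT}.

\smallskip
(B) \emph{Let $M$ be minimal at $p$, and let $U\Subset M$ be a neighborhood of
$p$. There is a connected wedge
\begin{equation}\label{wedge}
W=\{z\in\omega:\ \rho(z,\bar z)\in\Gamma\},
\end{equation}
with $\omega$ a neighborhood of $p$ and $\Gamma\subset\R^d$ a non-empty open
convex cone, to which all continuous $CR$ functions on $U$ extend
holomorphically and continuously up to the edge} \cite{T1}.

This wedge lies in the polynomial hull of $\bar U$. Indeed, if a polynomial $h$
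had $|h(z_0)|>\sup_U|h|$ at some $z_0\in W$, then $1/(h-h(z_0))$ would not
extend. Boundary uniqueness in wedges also gives unique continuation: on a
connected open set of minimal points, a continuous $CR$ function vanishing near
one point vanishes identically.

\smallskip
(C) \emph{Let $M,M'$ be algebraic, let $M$ be minimal at $q$, and let $F$ be a
holomorphic germ at $q$ sending $M$ into $M'$. Then $F$ is algebraic in each of
the following two cases. First, if $F$ is invertible, $\dim M=\dim M'$, and $M$
is holomorphically non-degenerate} \cite{BER1}. \emph{Second, if the rows of
the matrices $\bar L^\alpha\rho'_{z'}(F,\bar F)$ span $\C^{n'}$ at $q$}
\cite{L2}. Here $\bar L^\alpha$ runs over all products, including the empty
one, of the fields of a frame of $T^{0,1}M$.

\smallskip
(D) \emph{Let $X$ be a smooth complex vector field. If $h$ and the distribution
$Xh$ are continuous, then the chain rule holds for $X[\Phi(h(q),q)]$ whenever
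$\Phi$ is smooth and is holomorphic in its first argument.} Here $h$ may be
vector valued. This follows from Friedrichs' lemma, by which the mollifications
satisfy $h_\varepsilon\to h$ and $Xh_\varepsilon\to Xh$ locally uniformly.

\smallskip
Suppose that $F$ extends to the wedge \eqref{wedge}. Near $p$ choose a real
analytic tangent field $T\ne0$ with $d\rho(JT)\in\Gamma$, where $J$ is the
complex structure. Choose analytic coordinates $x$ on $M$ with
$T=\partial/\partial x_1$, and put $\mathbf e=(1,0,\dots,0)$. Let $\E$ be the
class of continuous functions on open subsets of this chart which locally
extend holomorphically to a set
\[
\{x+iy:\ |y|<\varepsilon,\ y\text{ in an open convex cone containing }\mathbf e\},
\]
continuously up to $y=0$. It has three properties.

\begin{enumerate}
\item[(E1)] $\E$ contains the analytic functions and the components of $F$, and
a holomorphic function of elements of $\E$ belongs to $\E$.
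\item[(E2)] A real valued element of $\E$ is analytic.
\item[(E3)] If $h\in\E$, $X$ is an analytic complex vector field, and $Xh$ is
continuous, then $Xh\in\E$.
\end{enumerate}

For (E1), note that the complexified parametrization of $M$ sends such a set,
with a narrow cone, into $W$. Property (E2) is the edge of the wedge theorem.
In (E3), the Cauchy estimates show that $Xh$ is the boundary value of a
holomorphic function of growth $O(|y|^{-1})$. Such a function is continuous up
to the edge in smaller wedges when its boundary value is continuous
\cite[Chapter VII]{BER2}.

We also fix notation for the complex tangent planes of $M'$. Split the
coordinates as $z'=(z'_{\mathrm I},z'_{\mathrm{II}})$ so that in
$\rho'_{z'}=(\rho'_{\mathrm I},\rho'_{\mathrm{II}})$ the second block is square
and invertible. Set $P=(\rho'_{\mathrm{II}})^{-1}\rho'_{\mathrm I}$. Then
$T^cM'$ is given by $u_{\mathrm{II}}+Pu_{\mathrm I}=0$, and differentiation
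gives
\begin{equation}\label{P}
(\bar vP)\,u_{\mathrm I}=(\rho'_{\mathrm{II}})^{-1}\Lv'(u,v),
\qquad u,v\in T^cM'.
\end{equation}
Thus $\bar vP=0$ exactly when $v\in N$.

\begin{lemma}\label{baire}
Let $h$ be a continuous function on a foliated manifold. Suppose that the
restriction of $h$ to each leaf is $C^{k+1}$ on a dense open subset of the
leaf. Then on some non-empty open set the derivatives of $h$ of order at most
$k$ along the leaves exist and are jointly continuous.
\end{lemma}

\begin{proof}
Take a chart $(x,y)$ with leaves $y=\mathrm{const}$. Fix a rational closed ball
in the $x$-space and an integer $m$. Consider the set of $y$ for which the
derivatives of $h(\cdot,y)$ of order at most $k$ exist on the ball, are bounded
by $m$, and are $m$-Lipschitz. By the Arzel\`a--Ascoli theorem it is closed.
These countably many sets cover the range of $y$, so one of them has an
interior point. Near that point the functions $h(\cdot,y)$ form a relatively
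compact family in $C^k$ which is continuous in $C^0$. It is therefore
continuous in $C^k$.
\end{proof}

The next lemma is a form of Freeman's straightening theorem \cite{Fr}.

\begin{lemma}\label{split}
Let $K\subset T^{1,0}M$ be an analytic subbundle of rank $r$ such that
$K\oplus T^{0,1}M$ is involutive. Then there are local holomorphic coordinates
$(Y,\tau)\in\C^{n-r}\times\C^r$ in which $M=B\times\C^r$ with $B$ generic, and
$K$ is spanned by the fields $\partial/\partial\tau_j$.
\end{lemma}

\begin{proof}
The analytic Frobenius theorem gives $n-r$ independent first integrals $Y$ of
$K\oplus T^{0,1}M$. They are analytic and $CR$, so they extend holomorphically
and can be completed to coordinates $(Y,\tau)$. Since $K$ annihilates $Y$ and
has rank $r$, it is spanned by the $\partial/\partial\tau_j$. These fields are
thus tangent to $M$.
\end{proof}

For the rest of this section let $F$ be as in Theorem 1, and put $G=F^{-1}$. We
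replace $M$ by a small neighborhood of a minimal point, on which $\E$ is
defined. To \emph{shrink} will mean to replace $M$ by a non-empty open subset
and $M'$ by its image. Since the minimal point is arbitrary, part (a) will
follow if we prove its conclusion after finitely many shrinkings.

By a \emph{structure} on $M$ we mean an involutive analytic subbundle
$V\subset T^{1,0}M$. Locally there is an analytic mapping $Z:M\to\C^\nu$ whose
differential $\C TM\to\C^\nu$ is onto and has kernel $\bar V$. Every analytic
function annihilated by $\bar V$ is a holomorphic function of $Z$. As
$V\cap\bar V=0$, the mapping $Z$ embeds $M$ as a generic manifold with
$(1,0)$-bundle $V$. We denote this manifold by $(M,V)$. It need not be minimal.

\begin{definition}
A pair of structures $(V,V')$, on an open subset of $M$ and on its image, is
\emph{admissible} if $F$ is a $CR$ homeomorphism of $(M,V)$ onto $(M',V')$
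there and the components of $Z'\circ F$ belong to $\E$.
\end{definition}

By (D) and (E1), this does not depend on the choice of $Z$ and $Z'$. The pair
$(T^{1,0}M,T^{1,0}M')$ is admissible. \emph{Among all admissible pairs on all
non-empty open subsets, we fix one with the least sum of ranks}, and shrink to
its domain. It keeps this extremal property under further shrinking.

\begin{lemma}\label{extremal}
Let $\kappa$ and $\kappa'$ be analytic vector functions on $M$ and $M'$ with
$\kappa'\circ F\in\E$. Suppose that each local analytic section of $\bar V$
annihilating $\kappa$ annihilates $\kappa'\circ F$, and each local analytic
section of $\bar V'$ annihilating $\kappa'$ annihilates $\kappa\circ G$. Then,
after shrinking, $\bar V\kappa=0$ and $\bar V'\kappa'=0$.
\end{lemma}

\begin{proof}
Shrink so that $\bar V_1=\ker d(Z,\kappa)$ and $\bar V_1'=\ker d(Z',\kappa')$
have constant ranks. Then $V_1\subset V$ and $V_1'\subset V'$ are structures.
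Their embeddings can be selected from the components of $(Z,\kappa)$ and
$(Z',\kappa')$. By the hypotheses $(V_1,V_1')$ is admissible, and hence equals
$(V,V')$.
\end{proof}

\begin{lemma}\label{prolong}
Let $E\subset V$ be an analytic subbundle, and let $Y:M\to\C^l$ be an analytic
mapping whose complexified differential has constant rank and satisfies
$\bar V\subset\ker dY\subset E\oplus\bar V$. Let $E',Y'$ be data of the same
kind on $M'$. Suppose that $Y'\circ F$ has continuous derivatives along $E$,
which at each $q$ span $dY'(E'_{F(q)})$. Suppose the same with the roles of $F$
and $G$ exchanged. Then, after shrinking,
\[
[\bar V,E]\subset E\oplus\bar V,\qquad [\bar V',E']\subset E'\oplus\bar V'.
\]
\end{lemma}

\begin{proof}
Regard $\kappa(q)=dY(E_q)$ and $\kappa'(q')=dY'(E'_{q'})$ as analytic mappings
into affine charts of Grassmannians. For sections $\bar L$ of $\bar V$ and $X$
of $E$ we have $\bar L(XY)=[\bar L,X]Y$. Since $E+\ker dY=E\oplus\bar V$, it
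follows that
\begin{equation}\label{gauss}
\bar L\kappa=0\quad\Longleftrightarrow\quad[\bar L,E]\subset E\oplus\bar V.
\end{equation}
The same holds on $M'$.

Put $f=Y'\circ F$. Locally choose analytic sections $X_j$ of $E$ such that the
columns $X_jf$ form a basis of $\kappa'\circ F$, and let $Q$ be the matrix of
these columns. The affine coordinates of $\kappa'\circ F$ are the entries of
$Q_2Q_1^{-1}$, where $Q_1$ is an invertible block of rows of $Q$ and $Q_2$
consists of the other rows. They belong to $\E$ by (E3) and (E1).

Let $\bar L\kappa=0$. By \eqref{gauss} and $\bar Vf=0$, the distribution
$\bar LX_jf=[\bar L,X_j]f$ is a derivative of $f$ along $E$. Hence
$\bar LQ=QA$ for a continuous matrix $A$, and (D) gives
$\bar L(Q_2Q_1^{-1})=0$. The same argument applies to $\kappa\circ G$. The
assertion follows from Lemma \ref{extremal} and \eqref{gauss}.
\end{proof}

\section{Geometry of the Levi kernel}

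In the next two lemmas $\Lv$ and $\Lv'$ are the Levi forms of $(M,V)$ and
$(M',V')$. Let $K_q\subset V_q$ be the span of all vectors which occur in a
relation
\begin{equation}\label{trace}
\sum_j\Lv_q(u_j,u_j)=0,
\end{equation}
and define $K'$ in the same way. Clearly $K_q$ contains the Levi kernel. The
use of such relations to obtain hypoellipticity comes from the work of Hill and
Nacinovich on essential pseudoconcavity \cite{HN}.

\begin{lemma}\label{kernel}
After shrinking, $K$ and $K'$ are analytic bundles equal to the Levi kernels,
and $K\oplus\bar V$ and $K'\oplus\bar V'$ are involutive. Moreover, $F$ and $G$
have continuous derivatives along $K$ and $K'$, which define mutually inverse
isomorphisms of these bundles.
\end{lemma}

\begin{proof}
Relation \eqref{trace} is linear in the non-negative hermitian tensor
$\sum u_j\otimes\bar u_j$. Adding finitely many such tensors and diagonalizing,
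we find a basis of $K_q$ which satisfies \eqref{trace}. So $\dim K_q$ is the
greatest length of a linearly independent system satisfying \eqref{trace}. The
systems $(q,u_1,\dots,u_r)$ of this kind, with $|u_j|\le1$ and $q$ in a closed
coordinate ball, form a bounded semianalytic set. Its projection to $M$ is
subanalytic. Thus, after shrinking, $\dim K_q=r$ is constant. By Sard's
theorem, some analytic stratum of this set projects submersively at some point.
Shrinking again, we get an analytic frame $L_1,\dots,L_r$ of $K$ with
$\sum\Lv(L_j,L_j)=0$.

The last equality says that the purely imaginary field $\sum[\bar L_j,L_j]$
lies in $V\oplus\bar V$. Write it as $X-\bar X$, where $X$ is a section of $V$,
and set
\[
\mathcal H=\sum_j(L_j\bar L_j+\bar L_jL_j)-X-\bar X
=2\sum_j\bigl((\Re L_j)^2+(\Im L_j)^2\bigr)-2\Re X.
\]
This real operator annihilates every polynomial in $Z$. Shrink so that the Lie
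algebra generated by $\Re L_j$, $\Im L_j$ and $\Re X$ has constant rank. It
then defines a foliation.

By (A), the restriction of $f=Z'\circ F$ to each leaf satisfies
$\mathcal Hf=0$ and $\bar L_jf=0$ in the sense of distributions.
H\"ormander's theorem \cite{H} states that a real operator $\sum X_j^2+X_0$ is
hypoelliptic if $X_0,X_1,\dots$ and their brackets span the tangent space.
Hence $f$ is smooth on every leaf. By Lemma \ref{baire} we may assume that its
first derivatives along the leaves are continuous.

Let $\varrho$ be a defining function of $Z'(M')$. Applying $L_j$ to
$\varrho(f,\bar f)=0$ on a leaf, we see that $L_jf$ is a complex tangent
vector. Applying $\mathcal H$, and using $\mathcal Hf=\mathcal H\bar f=0$ and
$\bar L_jf=0$, we get
\[
2\sum_j\Lv'(L_jf,L_jf)=0.
\]
So the derivative of $F$ along the leaves maps $K_q$ complex linearly into
$K'_{F(q)}$.

Carry out the same construction for $G$. The image under $F$ of an integral
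curve of $\Re L_j$ or $\Im L_j$ is a smooth curve tangent to $\Re K'$. It
therefore stays in one leaf in $M'$, and $G$ is smooth on that leaf. The chain
rule gives $dG\circ dF=\mathrm{id}$ on $K$. Likewise $dF\circ dG=\mathrm{id}$
on $K'$.

Lemma \ref{prolong}, with $E=K$, $Y=Z$, $E'=K'$ and $Y'=Z'$, now yields
$[\bar V,K]\subset K\oplus\bar V$. In particular $K$ lies in the Levi kernel,
and so equals it. A Levi kernel of constant rank is involutive by the Jacobi
identity. Hence $K\oplus\bar V$ is involutive. The same holds on $M'$.
\end{proof}

\begin{lemma}\label{flat}
We have $V=K$ and $V'=K'$.
\end{lemma}

\begin{proof}
By Lemma \ref{split}, locally $(M,V)=B\times\C^r$ and $(M',V')=B'\times\C^r$.
Let $Y,Y'$ be the projections to the first factors. By Lemma \ref{kernel},
$Y'\circ F$ is constant along the fibers of $Y$, and $Y\circ G$ along those of
$Y'$. After shrinking we thus have
\begin{equation}\label{quot}
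Y'\circ F=\phi\circ Y
\end{equation}
for a homeomorphism $\phi:B\to B'$. Restricting the approximations (A) to a
slice $\tau=\mathrm{const}$, we see that $\phi$ and $\phi^{-1}$ are $CR$. By
the definition of $K$ and $K'$, the Levi forms of $B$ and $B'$ admit no
relation \eqref{trace} with nonzero vectors.

Suppose that $B$ or $B'$ has positive $CR$ dimension. Shrink so that the real
sections of $T^cB$ and their brackets span a bundle of constant rank. Its
leaves, the $CR$ orbits, are the fibers of a real valued analytic submersion
$h$, which is $CR$. Define $h'$ on $B'$ similarly. The mapping $h'\circ\phi$ is
real and $CR$. It is therefore annihilated, as a distribution, by the real
sections of $T^cB$ and by their brackets, and so is constant on orbits. The
same is true of $h\circ\phi^{-1}$. Thus $\phi$ locally maps orbits
homeomorphically onto orbits, and these have positive dimension on both sides.

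Extend $h$ holomorphically. Each orbit $O$ is generic in a complex manifold
$\{h=\mathrm{const}\}$, satisfies $T^cO=T^cB|_O$, and is minimal everywhere.
The compact convex hull of the values of its Levi form on the unit vectors at a
point does not contain zero. Separating it from zero by a hyperplane, we see
that $O$ is strictly pseudoconvex. The same holds in $B'$. By (A), $\phi$
restricts to $CR$ homeomorphisms of the orbits.

By Theorem 3 and Lemma \ref{baire}, after shrinking both $\phi$ and $\phi^{-1}$
have continuous first derivatives along the orbits. Hence
$d\phi(T^{1,0}B)=T^{1,0}B'$. In view of \eqref{quot}, Lemma \ref{prolong}
applies to $E=V$, $E'=V'$ and the projections $Y,Y'$. It shows that the Levi
forms of $V$ and $V'$ vanish. Then $K=V$ and $K'=V'$, contrary to our
supposition.
\end{proof}

From now on we return to the original embeddings of $M$ and $M'$. Suppose that
the fibers of an analytic submersion $b':M'\to\R^s$ are complex manifolds of
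dimension $r$. We can split $z'=(\tau,w)$, with $\tau\in\C^r$, so that
$(\Re\tau,\Im\tau,b')$ are local coordinates on $M'$. Then
\begin{equation}\label{leaves}
w=g(\tau,b')\quad\text{on }M',\qquad g\text{ holomorphic}.
\end{equation}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{flat}, the generic manifolds $B$ and $B'$ are totally real. We
may take them to be open subsets of $\R^s$, where $s=\dim M-2r$. Write $b'=Y'$.
The mapping $b=b'\circ F=\phi\circ Y$ is real and belongs to $\E$, so it is
analytic by (E2). Hence $\phi$ is an analytic homeomorphism. By Sard's theorem
it is a diffeomorphism after shrinking. Thus $b$ and $b'$ are analytic
submersions, whose fibers are complex manifolds with $(1,0)$-bundles $K$ and
$K'$. We shall show that $r=0$.

Consider the following subspaces of $\C^s$:
\[
\eta(q)=db(T_q^{0,1}M),\qquad \eta'(q')=db'(T^{0,1}_{q'}M').
\]
They have constant dimensions, since $T^{0,1}M\cap\ker db=\bar K$, and
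similarly on $M'$. A complexified tangent vector to $M'$ has type $(0,1)$ if
and only if it annihilates $\tau$ and $w$. So \eqref{leaves} gives
$\eta'=\ker g_b(\tau,b')$, where $g_b$ is the derivative in the second
argument. On the other hand, $F=(F_\tau,F_w)$ satisfies $F_w=g(F_\tau,b)$.
Applying a section $\bar L$ of $T^{0,1}M$ and using (D), we get
$g_b(F_\tau,b)\,\bar Lb=0$. Hence $\eta\subset\eta'\circ F$. The same reasoning
for $G$ gives $\eta=\eta'\circ F$.

Use an affine chart of the Grassmannian, and apply Lemma \ref{extremal} to
$\kappa=(\eta,\bar\eta)$ and $\kappa'=(\eta',\bar\eta')$. Its hypotheses hold
because $\kappa'\circ F=\kappa$. We find that $\bar V=\bar K$ annihilates both
$\eta$ and $\bar\eta$, so that $\eta$ depends only on $b$. Consequently the
bundle
\[
K\oplus T^{0,1}M=(db)^{-1}(\eta)
\]
is preserved by brackets with fields tangent to the fibers of $b$, in
particular with sections of $K$. Since $T^{0,1}M$ is involutive, so is this
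bundle. Lemma \ref{split} produces $r$ independent holomorphic fields tangent
to $M$. Holomorphic non-degeneracy forces $r=0$.

Now $b$ and $b'$ are analytic coordinate systems with $b'\circ F=b$. Thus $F$
and $G$ are analytic and extend holomorphically. The extensions are inverse to
each other because $M$ and $M'$ are generic. This proves (a).

Let $M,M'$ be algebraic, and let $U$ be a connected open set of minimal points.
By (a) and (C), the graph of $F$ over some non-empty open part of $U$ lies in
an $n$-dimensional algebraic variety. If a polynomial $h$ vanishes on this
variety, the $CR$ function $h(z,F(z))$ vanishes on all of $U$ by unique
continuation. So $F$ is algebraic on $U$. Finally, the minimal points in a
small ball about any point of $M$ form a dense semialgebraic subset of $M$ in
that ball. It has finitely many components. By continuity, the union of the
corresponding varieties contains the graph over the ball. This proves (b).
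\end{proof}

\begin{proof}[Proof of Theorem 2]
We work near $p$, with the class $\E$ of section 3 and an analytic frame $L_j$
of $T^{1,0}M$. By (i), $N$ is a structure on $M'$. It is tangent to a foliation
by complex manifolds, which are the fibers of a real submersion $b'$. Take an
embedding of $(M',N)$ of the form $(z',\sigma)$. Then $d\sigma$ is an
isomorphism on $T^{0,1}M'/\bar N$. The functions $b'$ and, by \eqref{P}, $P$
are annihilated by $\bar N$. So they are holomorphic functions of
$(z',\sigma)$. Writing $P=\Pi(z',\sigma)$, we have
\[
L_jF_{\mathrm{II}}+\Pi(F,\sigma\circ F)\,L_jF_{\mathrm I}=0\quad\text{for all }j.
\]
By \eqref{P} and \eqref{cond}, the derivative of this system in $\sigma$ is
injective at $p$. The implicit function theorem expresses $\sigma\circ F$ as a
holomorphic function of $F$ and the $L_jF$. By (E1) and (E3), the real mapping
$\beta=b'\circ F$ belongs to $\E$. It is therefore analytic.

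We shall twice use the following remark. Suppose that a family of $C^1$ rows is
stable under the $\bar L_j$ and spans $\C^{n'}$ at no point. Then on some open
set all these rows annihilate a nowhere vanishing $CR$ column $v$ of class
$C^1$. Indeed, near a point of maximal rank choose a basis of rows
$Q=(Q_1,Q_2)$ with $Q_1$ invertible. Then $\bar L_jQ=A_jQ$ for some matrices
$A_j$. So $Q_1^{-1}Q_2$ is $CR$, and it provides a $CR$ frame of $\ker Q$.

With $g$ as in \eqref{leaves}, put
$c_\alpha(z',q)=\bar L^\alpha\bigl(w-g(\tau,\beta(q))\bigr)$, where the fields
act on $q$. These functions are holomorphic in $z'$ and analytic in $q$. Since
$F$ is $CR$, induction gives $c_\alpha(F(q),q)=0$ for all $\alpha$. The rows of
the matrices $\partial_{z'}c_\alpha(F(q),q)$ form a family stable under the
$\bar L_j$. Those with $\alpha$ empty have kernel $N_{F(q)}$. By (ii) and the
remark, the family spans $\C^{n'}$ at some point. Near that point $F$ is
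analytic by the implicit function theorem, and so extends holomorphically.

On this open set consider the rows of $\bar L^\alpha\rho'_{z'}(F,\bar F)$. If
they spanned $\C^{n'}$ nowhere, the remark would give a nowhere vanishing $CR$
column $v$ with $v\in T^c_FM'$ and $\Lv'(v,L_jF)=0$ for all $j$. Equality
\eqref{cond} persists near $p$, because its left side contains $N$ and has
upper semicontinuous dimension. Hence $v\in N_F$, which contradicts (ii). So
(C) applies at some point. Algebraicity extends to $U$ by unique continuation,
as above.
\end{proof}

\section{Proof of Theorem 3}

As in the extremal disc arguments of Lempert \cite{Le} and Tumanov \cite{T2},
convexity will show that conormal vectors are carried to conormal vectors. In
place of attached discs we use small translations of $F$ inside a polynomial
hull, for which continuity is enough.

The hypotheses pass to open subsets, so it suffices to find one non-empty open
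set on which $F$ is $C^2$. Assume that $0\in M$ and $F(0)=0$, and put
$G=F^{-1}$. For suitable $\lambda_j$ and large $C$, the function
$\rho_*=\sum\lambda_j\rho_j+C\sum\rho_j^2$ is strictly plurisubharmonic at $0$,
with $d\rho_*(0)\ne0$. A quadratic change of coordinates makes its real Hessian
positive definite. Take as new defining functions $\rho_*$ and $d-1$ of the
functions $\rho_*+\varepsilon\rho_j$. Restricting to a small ball, we may then
assume that all the $\rho_j$ are uniformly convex. Consequently
\begin{equation}\label{convex}
\Re\,\rho_{j,z}(q)(z-q)\le-c|z-q|^2
\end{equation}
for $q\in M$ and $z$ in the convex hull of $M$. On $M'$ we arrange that
$\rho'_{\mathrm{II}}(0)$ is the unit matrix.

By (A), there are compact neighborhoods $S\subset M$ and $S'\subset F(S)$ of
the origins on which $F$ and $G$, respectively, are uniform limits of
polynomials. Any such limit on a compact set extends to the polynomial hull of
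that set, denoted by a hat. The extension is continuous, is holomorphic in the
interior, and takes values in the hull of the image. Thus
$G(\hat S')\subset\hat S$. For any compact neighborhood $S_0\subset G(S')$ of
the origin we also have
\begin{equation}\label{inverse}
F(\hat S_0)\subset\hat S',\qquad G\circ F=\mathrm{id}\ \text{ on }\hat S_0.
\end{equation}
By (B), $\hat S_0$ has interior points, so $n\le n'$. By symmetry $n=n'$, and
then $d=d'$. Being injective, $F$ has an invertible Jacobian matrix $F_z$ in
the interior of $\hat S_0$.

By (B), $\hat S'$ contains a wedge $W'=\{z'\in\omega':\rho'\in\Gamma'\}$. Call
a vector $e\in\C^n$ \emph{inward} at $q\in M$ if $d\rho'_{F(q)}(e)\in\Gamma'$.
The inward vectors at $q$ form an open convex set, invariant under translations
by $T_{F(q)}M'$. Since $M'$ is generic, $d\rho'_0$ maps $JT_0M'$ onto $\R^d$,
and $JT_0M'$ spans $\C^n$ over $\C$. So there is a basis $e_1,\dots,e_n$ of
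$\C^n$ consisting of vectors in $JT_0M'$ which are inward at $0$.

Put $R=2d$. The vectors $(1\pm iR)e_k$ are also inward at $0$. We fix $S_0$ so
small that they are inward at all points of $S_0$, that
$F(S_0)\subset\omega'$, and that
\begin{equation}\label{arg}
\det\rho'_{\mathrm{II}}\ne0,\qquad|\arg\det\rho'_{\mathrm{II}}|\le\pi/8
\quad\text{on }F(S_0).
\end{equation}

Now take a wedge $W\subset\hat S_0$ as in (B). Let $T$ and $\E$ be associated
with it as in section 3. Let $\gamma(s)$ be a short integral curve of $T$ in
$S_0$ near the origin. After multiplying its parameter by a positive constant,
we may assume the following.

\begin{itemize}
\item The curve $\gamma$ extends holomorphically to $|\zeta|\le3$.
\item For $\Im\zeta>0$, the ball of radius $c\Im\zeta$ about $\gamma(\zeta)$
lies in $W$.
\item The matrix $\rho_z(\gamma(s))$ extends to a holomorphic matrix
$\xi(\zeta)$ of rank $d$ on the same disc.
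\end{itemize}

Let $\Delta$ be the open triangle with vertices $-1$, $1$ and $i/4$. Put
$I=(-1,1)$, and let $\mu(\zeta)$ be the harmonic measure in $\Delta$ of its two
upper sides. Set
\[
\chi(\zeta)=\exp\bigl(-(1-\zeta^2)^{-3}\bigr),\qquad
\Xi(\zeta)=\chi(\zeta)\,\xi(\zeta)\,F_z(\gamma(\zeta))^{-1}.
\]
The matrix $\Xi$ is holomorphic and has rank $d$ in $\Delta$; its rows are
denoted by $\Xi_j$. In $\Delta$ we have
$|\arg(1-\zeta^2)|\le\arctan\frac14<\pi/12$. Hence $\chi$ is continuous on
$\bar\Delta$ and positive on $I$, and
\begin{equation}\label{chi}
|\chi(\zeta)|\le\exp\bigl(-c(\Im\zeta)^{-3}\bigr)\quad\text{on the upper sides}.
\end{equation}

\begin{lemma}\label{positive}
Let $e:S_0\to\C^n$ be a uniform limit of holomorphic polynomial mappings, with
$e(q)$ inward at $q$ for all $q\in S_0$. Then
\[
\Re\,\Xi_j(\zeta)\,e(\gamma(\zeta))\le C_e\,\mu(\zeta),\qquad\zeta\in\Delta.
\]
\end{lemma}

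\begin{proof}
We begin with a crude estimate for $G$. Let $\zeta\in\bar\Delta$, with
$\delta=\Im\zeta>0$, and put $z=\gamma(\zeta)$. Consider the disc with center
$\Re\zeta+i$ and radius $1-\delta/2$. By the Cauchy estimates, the harmonic
function
\[
C+n\log(1/\delta)-\log|\det F_z\circ\gamma|
\]
is positive on this disc. At the center it is $O(\log(1/\delta))$. By Harnack's
inequality it is $O(\delta^{-2})$ at $\zeta$. Hence
$\|F_z(z)^{-1}\|\le A:=\exp(C\delta^{-2})$.

The second derivatives of $F$ are $O(\delta^{-2})$ on the ball of radius
$c\delta/2$ about $z$. So on a ball of radius $r_1=c_1\delta^2/A$, the matrix
$F_z(z)^{-1}F_z$ differs from the unit matrix by at most $1/2$. The image of
this ball contains the ball of radius $r_1/(2A)$ about $F(z)$, and the inverse
mapping is $2A$-Lipschitz there. By \eqref{inverse}, this inverse is $G$. Since
$G$ is also bounded on $\hat S'$, we conclude that
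\begin{equation}\label{crude}
|G(z')-z|\le\exp(C\delta^{-2})\,|z'-F(z)|\quad\text{for all }z'\in\hat S'.
\end{equation}

For small $t>0$, the mapping $F+te$ sends $S_0$ into $W'\subset\hat S'$. It
therefore sends $\hat S_0$ into $\hat S'$. Thus
\[
\Psi_t=G\circ(F+te):\ \hat S_0\to\hat S
\]
is defined and is a uniform limit of polynomials. The functions
\[
h_t(\zeta)=t^{-1}\chi(\zeta)\,\xi_j(\zeta)
\bigl(\Psi_t(\gamma(\zeta))-\gamma(\zeta)\bigr)
\]
are holomorphic in $\Delta$ and continuous on $\bar\Delta$. On $I$ we have
$\Re h_t\le0$ by \eqref{convex}, since $\hat S$ lies in the convex hull of $M$.
On the upper sides, \eqref{chi} and \eqref{crude} give $|h_t|\le C_e$
independently of $t$. Hence $\Re h_t\le C_e\mu$. For fixed $\zeta\in\Delta$,
the value $h_t(\zeta)$ tends to $\Xi_j(\zeta)e(\gamma(\zeta))$ as $t\to0$.
\end{proof}

Below, the Hardy spaces of $\Delta$ are defined by harmonic majorants, or
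equivalently by conformal transfer from the disc.

\begin{lemma}\label{conormal}
The entries of $\Xi$ belong to $H^{2d}(\Delta)$. For almost every $s\in I$, the
non-tangential limit has the form
\[
\Xi(s)=\Lambda(s)\,\rho'_{z'}(F(\gamma(s)))
\]
with a real $d\times d$ matrix $\Lambda(s)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{positive} to the constant vectors $(1\pm iR)e_k$. For
$a=\Xi_je_k$ we get $\Re a+R|\Im a|\le C$. So $C+1-a$ takes values in the
sector $|\arg|\le1/R$. Then $\Re\bigl((C+1-a)^R\bigr)/\cos1$ is a harmonic
majorant of $|C+1-a|^R$. This proves the first assertion.

Let $s\in I$ be a point at which $\Xi$ has a non-tangential limit. Put
$q=\gamma(s)$, and let $e_*$ be inward at $q$. The vector $e_1$ is inward on
all of $S_0$. Hence there is $\varepsilon>0$ such that
$e_1+\theta(e_*-e_1)$ is inward on $S_0$ when $|\theta|<\varepsilon$, and is
inward on a fixed neighborhood of $q$ when
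$\operatorname{dist}(\theta,[0,1])<\varepsilon$.

For $\alpha<1$ close to $1$, the function
$\theta(w)=\log(1-\alpha w)/\log(1-\alpha)$ maps the closed unit disc into the
$\varepsilon$-neighborhood of $[0,1]$. It satisfies $\theta(0)=0$ and
$\theta(1)=1$. By \eqref{convex}, the function
$\psi(z)=\exp(\rho_{1,z}(q)(z-q))$ equals $1$ at $q$ and has modulus less than
$1$ on $S_0\setminus\{q\}$. For large $m$, the mapping
\[
e=e_1+\theta(\psi^m)(e_*-e_1)
\]
therefore satisfies the hypotheses of Lemma \ref{positive}, and $e(q)=e_*$.

Since $\mu$ vanishes on $I$, we get $\Re\,\Xi_j(s)e_*\le0$. Here any vector of
$T_{F(q)}M'$ may be added to $e_*$. So $\Re\,\Xi_j(s)$ vanishes on
$T_{F(q)}M'$. This means that $\Xi_j(s)$ is a real combination of the rows of
$\rho'_{z'}(F(q))$.
\end{proof}

\begin{lemma}\label{curve}
The mapping $F\circ\gamma$ is analytic on a subinterval of $I$.
\end{lemma}

\begin{proof}
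Split $\Xi=(\Xi_{\mathrm I},\Xi_{\mathrm{II}})$ in the same way as
$\rho'_{z'}$. Put $D=\det\Xi_{\mathrm{II}}$ and
$Q=(\operatorname{adj}\Xi_{\mathrm{II}})\,\Xi_{\mathrm I}$. By Lemma
\ref{conormal} these belong to $H^2$, and almost everywhere on $I$
\[
D=\det\Lambda\cdot\det\rho'_{\mathrm{II}}(F\circ\gamma),\qquad
Q=D\cdot P(F\circ\gamma).
\]
If $D$ vanished identically, then $\det\Lambda$ would vanish almost everywhere.
All minors of $\Xi$ of order $d$ would then vanish almost everywhere on $I$,
and hence in $\Delta$. This is impossible, since $\Xi$ has rank $d$.

Let $\varphi$ be holomorphic in $\Delta$, with imaginary part the bounded
harmonic function equal to $\arg\det\rho'_{\mathrm{II}}(F\circ\gamma)$ on $I$
and to $0$ on the upper sides. By \eqref{arg}, $e^{-\varphi}$ takes values in
the sector $|\arg|\le\pi/8$, so it belongs to $H^2$. Thus $De^{-\varphi}$ and
$Qe^{-\varphi}$ belong to $H^1$. The first is real almost everywhere on $I$,
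and therefore extends holomorphically across $I$. The second then has
continuous boundary values on $I$. Being the Poisson integral of its boundary
values, it is continuous up to $I$.

Choose a subinterval on which $De^{-\varphi}\ne0$. The mapping
$(F\circ\gamma,\,Q/D)$ is holomorphic just above this subinterval and
continuous up to it. It sends the subinterval into the analytic manifold
$\{(q',P(q')):q'\in M'\}$, introduced for hypersurfaces by Webster \cite{W2}.
By \eqref{P} this manifold is totally real, because the Levi kernel of $M'$ is
zero. A local biholomorphism takes it into a real coordinate subspace, and the
Schwarz reflection principle applies.
\end{proof}

The curve $\gamma$ may be taken arbitrarily short, through any point near the
origin. So $F$ is analytic on a dense open subset of each integral curve of
$T$. By Lemma \ref{baire}, the derivatives $T^jF$, $j\le4$, are continuous on
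some non-empty open set. There they belong to $\E$, by (E3).

Use the coordinates $x$ in which $T=\partial_1$, and let $\tilde F$ be the
holomorphic extension of $F$. Since $\partial_1^4\tilde F$ is locally bounded
up to the edge, the Cauchy estimates give
\[
|\partial_1^4\partial^\alpha\tilde F(x+i\delta\mathbf e)|\le C\delta^{-3},
\qquad|\alpha|\le3.
\]
Integrating four times in $\delta$, we find that the functions
$\tilde F(\cdot+i\delta\mathbf e)$ are locally bounded in $C^3$, uniformly in
$\delta$. They converge locally uniformly to $F$ as $\delta\to0$. Hence $F$ is
of class $C^2$ on this open set, and Theorem 3 is proved.\qed

\end{document}
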